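# A short proof of the factorization bound for turnstile point queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulánek, Kumar, Meka, Nelson and Sarlós showed that a factorization $M=AB$ gives a small turnstile sketch for estimating the entries of $Mx$ to within $\varepsilon\|x\|_1$. Their proof uses a covariance bound for median-of-five CountSketch and a pseudorandom generator for intersections of halfspaces. We give a self-contained one-page proof that uses neither. Unsigned counters decide which row of a CountSketch to read, so the error is exactly a quadratic form in the random signs. The result is also stronger: one of the two terms in the space bound disappears, and the seed has $O(\log m)$ bits, where $m$ is the number of rows of $B$.

## 1. Introduction

Fix a matrix $M\in\mathbb R^{U\times U}$. A vector $x\in\mathbb R^U$, initially zero, receives updates $x_v\leftarrow x_v+\Delta$. The updates and the entries of $x$ may have either sign. An *$M$-point query* $u\in[U]$ asks for $(Mx)_u$ up to additive error $\varepsilon\|x\|_1$.

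The model is that of [1]. The stream and the query do not depend on the algorithm's randomness, and the success probability is per query. A word holds a counter or an index. The space needed to represent the fixed factors $A$ and $B$ is not counted.

We write $\|A\|_{2\to\infty}$ and $\|A\|_{\infty\to\infty}$ for the largest $\ell_2$ norm and the largest $\ell_1$ norm of a row of $A$. We write $\|B\|_{1\to1}$ for the largest $\ell_1$ norm of a column of $B$.

### The best previous result

The main theorem of Bulánek, Kumar, Meka, Nelson and Sarlós is the following.

**Theorem A** ([1, Theorem 1.2]). *Let $M=AB$, where $B$ has $m$ rows. There is a sketching algorithm that answers any $M$-point query with probability at least $2/3$, using*

$$
O(1)\cdot\max\left\{\frac{\|A\|_{2\to\infty}\|B\|_{1\to1}}{\varepsilon},\ \left(\frac{\|A\|_{\infty\to\infty}\|B\|_{1\to1}}{\varepsilon}\right)^{2/3}\right\}
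$$

*words and a random seed of $O(\log m+\log^2(1/\varepsilon))$ bits.*

It generalizes and sharpens the dyadic sketches for rank queries of Cormode and Muthukrishnan [2] and of Luo, Wang, Yi and Cormode [3]. To my knowledge, the proof in [1] is the only earlier one. It has three ingredients:

1. The variance bound of Larsen, Pagh and Tětek [4] for the median estimator of CountSketch [5].
2. An $O(r^{-3})$ bound on the covariance of two errors in a CountSketch with five rows of $r$ buckets. This is proved in four cases, according to the number of rows in which two items collide.
3. A derandomization. It writes the product of two medians as an integral of combinations of halfspace indicators, applies the generator of Gopalan, O'Donnell, Wu and Zuckerman [6], and combines that generator with pairwise independent signs.

The related papers [7, 8] prove lower bounds on the cost of factorizations. We return to them in the appendix.

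### What is new

**Theorem 1.** *Let $M=AB$, where $B$ has $m$ rows, and put $\gamma=\|A\|_{2\to\infty}\|B\|_{1\to1}$. For every $\varepsilon>0$ there is a linear sketch that answers any $M$-point query with probability at least $2/3$, using at most $72\gamma/\varepsilon$ counters and a random seed of at most $13\lceil\log_2m\rceil$ bits.*

Theorem 1 implies Theorem A. It removes the second term of the space bound and the $\log^2(1/\varepsilon)$ term of the seed length. Its proof is all of Section 2 and relies on no cited result.

The difficulty in [1] comes from the fact that the row supplying the median depends on the random signs. The error is then a nonlinear function of the signs, and controlling it requires ingredients 2 and 3. We instead choose the row using counters that *do not involve the signs*. Cancellation inside a bucket can mislead these counters. But cancellation requires two other items to collide with the queried one, and a double collision is rare enough to be harmless.

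**Credit.** Sketching $Bx$ and decoding with $A$ is the framework of [1]. Our unsigned table is the Count-Min table of [2], and our signed table is a CountSketch [5]. Step 1 below is the second-moment computation of Alon, Matias and Szegedy [9]. That a median of three gives an $\ell_1$ variance bound is due to [4]. Bounding the square of a median by pairwise products appears in [1, Appendix A]. The new ideas are to let one table select the row read from the other, and inequality (2), which shows that this selection works.

## 2. Proof of Theorem 1

### The sketch

Let $z\in\mathbb R^m$. Choose four mutually independent random functions:

- hash functions $h_1,h_2,h_3:[m]\to[r]$, each with 3-wise independent uniform values;
- signs $\sigma:[m]\to\{\pm1\}$, with 4-wise independent uniform values.

For each row $t\in\{1,2,3\}$ and bucket $b\in[r]$, keep an unsigned and a signed counter:

$$
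C_t[b]=\sum_{j:\,h_t(j)=b}z_j,\qquad S_t[b]=\sum_{j:\,h_t(j)=b}\sigma_jz_j .
$$

To estimate $z_i$, look at the three unsigned counters $C_t[h_t(i)]$. Let $\tau(i)$ be the first row that attains their median. Read the signed counter in that row:

$$
\hat z_i=\sigma_i\,S_{\tau(i)}\big[h_{\tau(i)}(i)\big].
$$

**Proposition 2.** *For all $a,z\in\mathbb R^m$,*

$$
\mathbb E\big[\langle a,\hat z-z\rangle^2\big]\le\frac{12\,\|a\|_2^2\,\|z\|_1^2}{r^2}.
$$

*Proof.* Let $N_t(i)=\{j\ne i:h_t(j)=h_t(i)\}$ be the set of items that collide with $i$ in row $t$. Put

$$
V_i=\sum_{j\in N_{\tau(i)}(i)}z_j^2 .
$$

**Step 1: average over the signs.** Fix $h_1,h_2,h_3$. This fixes every $\tau(i)$. By the definition of $\hat z$,

$$
\langle a,\hat z-z\rangle=\sum_{i\ne j}c_{ij}\,\sigma_i\sigma_j,
\qquad\text{where } c_{ij}=a_iz_j\,\mathbf 1\{j\in N_{\tau(i)}(i)\}.
$$

The coefficients $c_{ij}$ do not depend on $\sigma$. By 4-wise independence, the products $\sigma_i\sigma_j$ with $i<j$ are orthonormal. Hence

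$$
\mathbb E_\sigma\big[\langle a,\hat z-z\rangle^2\big]
=\sum_{i<j}(c_{ij}+c_{ji})^2
\le2\sum_{i\ne j}c_{ij}^2
=2\sum_ia_i^2V_i. \tag{1}
$$

**Step 2: average over the hash functions.** It remains to show that $\mathbb E V_i\le6\|z\|_1^2/r^2$. Fix $i$, and write $N_t=N_t(i)$ and $\tau=\tau(i)$. Let

$$
Y_t=\sum_{j\in N_t}z_j=C_t[h_t(i)]-z_i .
$$

Then $Y_\tau$ is the median of $Y_1,Y_2,Y_3$. It lies between the other two values, so one of them is at least as large in absolute value. Therefore $Y_\tau^2\le\sum_{t<t'}|Y_t||Y_{t'}|$. Expanding the square $Y_\tau^2$ now gives

$$
V_i=Y_\tau^2-\sum_{\substack{j,k\in N_\tau\\ j\ne k}}z_jz_k
\ \le\ \sum_{t<t'}|Y_t|\,|Y_{t'}|+\sum_{t=1}^3\ \sum_{\substack{j,k\in N_t\\ j\ne k}}|z_j|\,|z_k|. \tag{2}
$$

The right side no longer involves $\tau$, and we bound its two sums in turn.

Each $j\ne i$ lies in $N_t$ with probability $1/r$, so $\mathbb E|Y_t|\le\|z\|_1/r$. The three hash functions are independent, so the first sum has expectation at most $3\|z\|_1^2/r^2$.

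By 3-wise independence, two distinct items $j,k\ne i$ both lie in $N_t$ with probability $1/r^2$. So the second sum also has expectation at most $3\|z\|_1^2/r^2$.

Thus $\mathbb EV_i\le6\|z\|_1^2/r^2$, and averaging (1) over the hash functions proves the proposition. ∎

### Deducing the theorem

Let $z=Bx$ and let $a$ be row $u$ of $A$. Then

$$
(Mx)_u=\langle a,z\rangle,\qquad \|a\|_2\|z\|_1\le\gamma\|x\|_1 .
$$

If $\varepsilon\ge\gamma$, the answer $0$ is always correct, because $|\langle a,z\rangle|\le\|a\|_2\|z\|_1$. Otherwise let $r$ be the power of two with $6\gamma/\varepsilon\le r<12\gamma/\varepsilon$. If $m\le r$, store $z$ exactly. If $m>r$, keep the sketch of $z$ described above, which has $6r<72\gamma/\varepsilon$ counters.

*Updates.* The counters are linear in $x$. On an update $(v,\Delta)$, for each $j$ with $B_{jv}\neq0$ and each $t$, add $B_{jv}\Delta$ to $C_t[h_t(j)]$ and add $\sigma_jB_{jv}\Delta$ to $S_t[h_t(j)]$.

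*Queries.* Return $\langle a,\hat z\rangle$, accumulated one term at a time in $O(1)$ working words. The answer is exact if $x=0$. Otherwise, Proposition 2 and Markov's inequality give

$$
\Pr\Big[\,|\langle a,\hat z\rangle-(Mx)_u|>\varepsilon\|x\|_1\Big]\le\frac{12\gamma^2}{r^2\varepsilon^2}\le\frac13 .
$$

*The seed.* We use standard polynomial hashing [10]. Let $d=\lceil\log_2m\rceil$ and identify $[m]$ with a subset of the field $\mathbb F_{2^d}$. By interpolation, a uniformly random polynomial of degree less than $k$ takes independent uniform values at any $k$ or fewer distinct points.

Let each $h_t$ be the first $\log_2r$ bits of the value of a random polynomial of degree at most 2. This is possible because $r<m\le2^d$. Let $\sigma$ be given by the first bit of the value of a random polynomial of degree at most 3. The four polynomials have $3+3+3+4=13$ coefficients of $d$ bits each.

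This proves Theorem 1, and with it Theorem A. ∎

## 3. Remarks

**Comparison with the original proof.** Theorem A asserts that a sketch exists, and we have used the freedom to choose a different one. We do not reprove the covariance bound of [1] for median-of-five CountSketch, since it is no longer needed. As in [1], an update changes $O(1)$ counters per nonzero entry in a column of $B$, and a query reads $O(1)$ counters per nonzero entry in a row of $A$. Each counter is a sum of entries of $Bx$ with coefficients in $\{0,\pm1\}$, so the word size is also the same.

**Why the second term disappears.** In [1], each covariance is bounded separately in absolute value. Summing these bounds against $|a_i||a_j|$ produces $\|a\|_1^2$, and hence $\|A\|_{\infty\to\infty}$. In (1), the inequality $(c_{ij}+c_{ji})^2\le2c_{ij}^2+2c_{ji}^2$ absorbs all the covariances at the cost of a factor of 2. The gain for a given factorization can be polynomial. If $A$ has entries $\pm1$, $B=I$ and $\varepsilon$ is constant, Theorem A gives $O(U^{2/3})$ words and Theorem 1 gives $O(U^{1/2})$.

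**Rank queries.** Let $Q$ be the prefix-sum matrix, $Q_{ij}=\mathbf 1\{j\le i\}$. In the dyadic factorization [2], $Bx$ lists the sums of $x$ over dyadic intervals. Each point lies in one interval per level, and each prefix is a disjoint union of at most one interval per level. So $\gamma\le(1+\lceil\log_2U\rceil)^{3/2}$. Theorem 1 recovers the bound of $O(\varepsilon^{-1}\log^{3/2}U)$ words from [1], now with only 4-wise independence.

## Appendix. The companion lower bound

This appendix is not used in the proof of Theorem 1. It gives a short proof that the dyadic factorization is optimal up to a constant factor.

For every real factorization of $Q$, it is shown in [1, Theorem 6.1] that $\gamma=\Omega(\log^{3/2}U/\log\log U)$. Lin, Mirrokni and Woodruff [8] proved $\gamma=\Omega((\log U/\log\log U)^{3/2})$. Bhowmik and Hasan [7] proved the sharp bound $\gamma=\Omega(\log^{3/2}U)$.

The argument below shortens that of [7]. The weights $w_k$, the use of disjoint intervals and the final Hölder step are theirs. The Hölder step and a sum over dyadic scales also appear in [8]. The only new point is inequality (3), which replaces the subspace-width estimate and the reverse Hardy inequality of [7].

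**Theorem B** (Bhowmik and Hasan [7], up to the constant). *If $Q=AB$ and $L=\lfloor\log_2U\rfloor$, then $\gamma=\|A\|_{2\to\infty}\|B\|_{1\to1}\ge(L/18)^{3/2}$.*

*Proof.* Let $\alpha_k$ be column $k$ of $A$, let $\beta_k$ be row $k$ of $B$, and put $w_k=\|\alpha_k\|_2\|\beta_k\|_1$. We claim that for every integer $1\le s<U$,

$$
U-s\le\sum_k\min\Big\{s,\ \frac{2w_k}{\sqrt s}\Big\}. \tag{3}
$$

Let $H=\{k:s\le2w_k/\sqrt s\}$. Let $P$ be the orthogonal projection onto the span of $\{\alpha_k:k\in H\}$, and let $P'=I-P$. The columns of $Q$ are $q_j=\sum_kB_{kj}\alpha_k$, so the triangle inequality gives

$$
\sum_j\|P'q_j\|_2\le\sum_{k\notin H}w_k .
$$

For $1\le j\le U-s$, the vector $v_j=(q_j-q_{j+s})/\sqrt s$ is a unit vector supported on $\{j,\dots,j+s-1\}$. The $v_j$ with $j$ in one residue class modulo $s$ are orthonormal. Therefore

$$
\sum_j\|Pv_j\|_2^2\le s\operatorname{tr}P\le s|H|.
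$$

Since $\|P'v_j\|_2\le1$, we also have

$$
\sum_j\|P'v_j\|_2^2\le\sum_j\|P'v_j\|_2\le\frac2{\sqrt s}\sum_{k\notin H}w_k .
$$

Adding the last two displays proves (3).

Now sum (3) over $s=1,2,4,\dots,2^{L-1}$. Each such $s$ is at most $U/2$, so the left sides total at least $UL/2$. For a fixed $k$, put $\theta=(2w_k)^{2/3}$. By summing geometric series, the terms with $s\le\theta$ total at most $2\theta$, and those with $s>\theta$ total at most $(2+\sqrt2)\theta$. Since $(4+\sqrt2)\,2^{2/3}<9$, Hölder's inequality gives

$$
\frac{UL}2\le9\sum_kw_k^{2/3}
\le9\Big(\sum_k\|\alpha_k\|_2^2\Big)^{1/3}\Big(\sum_k\|\beta_k\|_1\Big)^{2/3}
\le9\,U\gamma^{2/3}.
$$

The last step uses $\sum_k\|\alpha_k\|_2^2\le U\|A\|_{2\to\infty}^2$ and $\sum_k\|\beta_k\|_1\le U\|B\|_{1\to1}$. ∎
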